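\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claimn*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ock}{\omega^{\mathrm{CK}}_1}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\hyp}{\mathsf{HYP}}
\newcommand{\lhyp}{\leq_{\hyp}}
\newcommand{\nlhyp}{\nleq_{\hyp}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Lav}{\mathbb{L}}
\newcommand{\concat}[2]{#1^{\smallfrown}#2}
\newcommand{\stem}[1]{\mathrm{stem}(#1)}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}

\title{Avoiding hyperarithmetical cones inside dense sets}
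\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $A \subseteq \omega$ has positive lower density and $X$ is not hyperarithmetical, then $X$ is not hyperarithmetical in some infinite $B \subseteq A$. This answers a question of Harrison-Trainor, Liu and Lutz. The set $B$ can avoid countably many cones at once, satisfy $\omega_1^B=\ock$, and be cohesive for any prescribed sequence of sets. In particular we obtain a strengthening, with a short proof, of the theorem of Monin and Patey on the pigeonhole principle under hyperarithmetical reductions. The density hypothesis is sharp: it cannot be replaced by any lower bound which tends to $0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers a question from \cite{HTLL} about the information that can be stored in all the infinite subsets of a set of natural numbers. Any set $X$ can be stored in this way: if $A$ consists of the codes for the initial segments of $X$, then every infinite subset of $A$ computes $X$ (see \cite{DM}). Such an $A$ is very sparse, and several theorems say that some sparseness is unavoidable.

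Building on Seetapun's theorem \cite{SS}, Dzhafarov and Jockusch \cite{DJ} showed that, if $X$ is not computable and $A$ is arbitrary, then $A$ or its complement has an infinite subset which does not compute $X$. Harrison-Trainor, Liu and Lutz \cite[Theorem 1.1]{HTLL} proved that the complement is not needed when $A$ has positive lower density, that is, when $\liminf_k |A \cap [0,k)|/k>0$.

Hyperarithmetical reducibility is harder to handle. One has to control every transfinite jump of the subset, and one cannot thin it out freely, because Kleene's $\ko$ is hyperarithmetical in every sufficiently sparse infinite set. Monin and Patey \cite{MP} developed a forcing which controls all these jumps, and proved the analogue of the Dzhafarov--Jockusch theorem: if $X$ is not hyperarithmetical, then $A$ or its complement has an infinite subset $B$ with $X \nlhyp B$. The analogue for dense sets was left open.

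\begin{quote}
\cite[Question 3.6]{HTLL}. If $X$ is not hyperarithmetical and $A$ has positive lower density, must $A$ have an infinite subset $B$ with $X \nlhyp B$?
\end{quote}

Our main result gives a positive answer.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $A$ have positive lower density, let $\seq{X_k}{k \in \omega}$ be sets which are not hyperarithmetical, and let $\seq{R_k}{k \in \omega}$ be arbitrary sets. There is an infinite $B \subseteq A$, cohesive for $\seq{R_k}{k \in \omega}$, such that $\omega_1^B=\ock$ and $X_k \nlhyp B$ for every $k$.
\end{theorem*}

No definability is assumed of $A$ or of the $R_k$. The case $A=\omega$ contains the theorem of Monin and Patey, which we do not use. The result relativizes, and holds for other notions of density, such as logarithmic density. It also locates the exact point at which coding becomes possible.

\begin{theorem*}[Theorem \ref{thm:sharp}]
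Let $d \colon \omega \to [0,1]$ be non-increasing. Then $\lim_k d(k)=0$ if and only if there is a set $A$, with $|A \cap [0,k)| \geq d(k)\,k$ for all $k$, such that some fixed non-hyperarithmetical set is hyperarithmetical in every infinite subset of $A$.
\end{theorem*}

One step of our proof resembles an argument of Miller, Osso and Scott \cite{MOS}, who use it to build generics which do not list the hyperarithmetical functions. They force with Hechler trees, and consider the bits of a computation that can be settled without lengthening the stem. Two conditions with the same stem can be amalgamated, so the positions which can be settled as $0$ are disjoint from those which can be settled as $1$. A set separating them lies in the ground ideal, and it predicts the output of the computation.

We use a similar separator to diagonalize. To deal with all hyperarithmetical reductions at once, we force over an ill-founded $\omega$-model which omits the sets $X_k$. To make sure that every bit can be settled, we let our trees branch into an ultrafilter of that model. This is the ultrafilter version of Laver forcing, whose pure decision property is well known (see \cite{louveau,JS}).

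The difficulty is that $A$ does not belong to the model, and yet the generic has to be a subset of $A$. In Section \ref{sec:generic} we isolate a sufficient condition, that $A$ be \emph{rich} for the ultrafilter. This notion is related to the largeness classes of \cite{MP}. The new ingredient comes in Section \ref{sec:rich}: if the ultrafilter is chosen at random according to a density measure, then $A$ is rich with probability at least its lower density. The estimate is immediate for sets in the model, and compactness transfers it to $A$. The use of compactness to get around an ineffective instance goes back to \cite{SS,DJ}.

\section{Preliminaries}

We identify $n \in \omega$ with $\{0,\dots,n-1\}$, and subsets of $\omega$ with their characteristic functions. For strings we write $\sigma \preceq \rho$ if $\sigma$ is a prefix of $\rho$, and $\concat{\sigma}{\rho}$ for concatenation. An infinite set $B$ is \emph{cohesive} for $\seq{R_k}{k \in \omega}$ if, for each $k$, one of $B \cap R_k$ and $B \setminus R_k$ is finite.

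We write $X \lhyp Y$ if $X$ is $\Delta^1_1(Y)$. The hyperjump of $Z$ is $\ko^Z$, and $\omega_1^Z$ is the least ordinal with no $Z$-computable copy. We use three classical facts.
\begin{enumerate}
\item $\ko^Z \nlhyp Z$. Moreover, if $Z \lhyp Y$ and $\omega_1^Z<\omega_1^Y$, then $\ko^Z \lhyp Y$ (Spector; see \cite[Chapter II]{sacks}).
\item Every $\omega$-model of $\Delta^1_1$-comprehension is closed under $\lhyp$ (see \cite[Section VIII.4]{simpson}).
\item The Gandy--Harrington topology relative to $Z$, which is generated by the $\Sigma^1_1(Z)$ classes, satisfies the Baire category theorem (see \cite{HKL}).
\end{enumerate}

\subsection{Basic definitions}

\begin{definition}
An \emph{averaging sequence} is a sequence $\bar\mu=\seq{\mu_k}{k \in \omega}$ of finitely supported, rational valued probability measures on $\omega$ such that $\lim_k \mu_k(\{n\})=0$ for every $n$. The \emph{lower $\bar\mu$-density} of $A \subseteq \omega$ is $\liminf_k \mu_k(A)$.
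\end{definition}

An averaging sequence is coded by a real. Ordinary lower density corresponds to the computable sequence in which $\mu_k$ is uniform on $k+1$.

By a \emph{model} we mean a countable $\omega$-model of a finite fragment of $\zfc$. Models need not be well-founded. Their natural numbers are standard, so we identify their finite sets of numbers, their subsets of $\omega$ and their real numbers with actual ones.

Forcing over such models works as usual, with the extension $N[G]$ defined as the set of $N$-names modulo $G$ (see \cite{corazza}). The forcing theorem holds and $N[G]$ is again an $\omega$-model. Every subset of $\omega$ in $N[G]$ has a name $\tau$ which is forced to denote a subset of $\omega$, and its value is
\[ \tau^G=\{n : \exists p \in G \ (p \Vdash n \in \tau)\}. \]
We call such a $\tau$ a \emph{name for a set}.

We will force twice, and our arguments use finitely many axioms. So we fix finite fragments $\mathsf{T}_0 \supseteq \mathsf{T}_1 \supseteq \mathsf{T}_2$ of $\zfc$ as follows: $\mathsf{T}_2$ proves $\Delta^1_1$-comprehension, $\mathsf{T}_1$ suffices for the arguments made inside a model in Section \ref{sec:generic}, $\mathsf{T}_0$ suffices for those of Section \ref{sec:rich}, and generic extensions of models of $\mathsf{T}_i$ satisfy $\mathsf{T}_{i+1}$ for $i<2$.

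The next lemma is a form of the Gandy--Kreisel--Tait theorem \cite{GKT}. We include the proof for completeness.

\begin{lemma}\label{lem:omit}
Suppose that $X_k \nlhyp Z$ for every $k$. There is a model of $\mathsf{T}_0$ which contains $Z$ and none of the $X_k$.
\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the class of binary relations on $\omega$ which are models of $\mathsf{T}_0$ containing $Z$. It is $\Sigma^1_1(Z)$, and it is nonempty by the reflection theorem. For $c \in \mathcal{S}$, let $c_i$ be the set of natural numbers which $c$ regards as members of $i$. The relation $n \in c_i$ is arithmetical in $c$.

Fix $i$ and $k$. The class $\{c \in \mathcal{S} : c_i \neq X_k\}$ is open in the Gandy--Harrington topology relative to $Z$. It is also dense in $\mathcal{S}$. Indeed, if $\mathcal{S}' \subseteq \mathcal{S}$ is a nonempty $\Sigma^1_1(Z)$ class and $c_i=X_k$ for all $c \in \mathcal{S}'$, then
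\[ n \in X_k \iff \exists c \in \mathcal{S}' \,(n \in c_i) \iff \forall c \in \mathcal{S}' \,(n \in c_i), \]
and so $X_k \lhyp Z$. By the Baire category theorem, some $c \in \mathcal{S}$ lies in all of these classes.
\end{proof}

\section{Generic subsets of rich sets}\label{sec:generic}

Throughout this section $M$ is a model of $\mathsf{T}_1$, and $\U \in M$ is, in $M$, a nonprincipal ultrafilter on $\omega$.

\begin{definition}
A family $F \in M$ of finite subsets of $\omega$ is \emph{large} if every $U \in \U$ has a subset which belongs to $F$. A set $A \subseteq \omega$, not necessarily in $M$, is \emph{rich} over $(M,\U)$ if, for every large $F \in M$, some subset of $A$ belongs to $F$.
\end{definition}

\begin{lemma}\label{lem:partition}
If $A_0 \cup A_1$ is rich, then $A_0$ or $A_1$ is rich.
\end{lemma}

\begin{proof}
Suppose that, for each $i<2$, the family $F_i \in M$ is large and $A_i$ has no subset in $F_i$. Let $F \in M$ consist of the finite sets $s$ such that, for every $t \subseteq s$, either $t$ has a subset in $F_0$ or $s \setminus t$ has a subset in $F_1$.

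We check in $M$ that $F$ is large. Let $U \in \U$, and suppose that $U \cap n \notin F$ for all $n$. By K\"onig's lemma there is $V \subseteq U$ such that $V$ has no subset in $F_0$ and $U \setminus V$ has no subset in $F_1$. One of $V$ and $U \setminus V$ belongs to $\U$, which contradicts the largeness of $F_0$ or of $F_1$.

So some $s \subseteq A_0 \cup A_1$ belongs to $F$. Taking $t=s \cap A_0$, we have $t \subseteq A_0$ and $s \setminus t \subseteq A_1$. This contradicts the choice of $F_0$ and $F_1$.
\end{proof}

We now define a notion of forcing $\Lav$ in $M$. A condition is a tree $T$ of finite strictly increasing sequences of natural numbers, with a node $\stem{T}$ comparable with every node of $T$, such that
\[ \{j : \concat{\rho}{j} \in T\} \in \U \quad \text{for every } \rho \in T \text{ with } \rho \succeq \stem{T}. \]
Conditions are ordered by inclusion. If $S \subseteq T$ then $\stem{S} \succeq \stem{T}$. The intersection of two conditions with the same stem is a condition with that stem.

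The first lemma about $\Lav$ provides the separator discussed in the introduction.

\begin{lemma}\label{lem:separator}
Let $\tau \in M$ be an $\Lav$-name for a set, and let $\sigma$ be a finite strictly increasing sequence. There is a set $Y \in M$ such that, for every $n$, some condition with stem $\sigma$ forces $\tau(n)=Y(n)$.
\end{lemma}

\begin{proof}
We work in $M$. For $n \in \omega$ and $i<2$, let
\[ C_{n,i}=\{\rho : \text{some condition with stem } \rho \text{ forces } \tau(n)=i\}. \]
Conditions with the same stem are compatible, so $C_{n,0} \cap C_{n,1}=\emptyset$.

\begin{claimn*}
If $J=\{j : \concat{\rho}{j} \in C_{n,i}\}$ belongs to $\U$, then $\rho \in C_{n,i}$.
\end{claimn*}

\begin{proof}[Proof of claim]
For $j \in J$ choose a condition $T_j$ with stem $\concat{\rho}{j}$ which forces $\tau(n)=i$. Then $T=\bigcup_{j \in J} T_j$ is a condition with stem $\rho$. Every extension of $T$ has a further extension contained in some $T_j$, so $T$ forces $\tau(n)=i$.
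\end{proof}

Put $C_n=C_{n,0} \cup C_{n,1}$, and suppose that $\sigma \notin C_n$. Let $T$ consist of the prefixes of $\sigma$, together with the strictly increasing $\rho \succeq \sigma$ such that no $\nu$ with $\sigma \preceq \nu \preceq \rho$ belongs to $C_n$. If $\rho \in T$ extends $\sigma$, then by the claim neither $\{j : \concat{\rho}{j} \in C_{n,0}\}$ nor $\{j : \concat{\rho}{j} \in C_{n,1}\}$ is in $\U$. As $\U$ is a nonprincipal ultrafilter, $\{j : \concat{\rho}{j} \in T\} \in \U$. So $T$ is a condition with stem $\sigma$.

Some condition $S \subseteq T$ decides $\tau(n)$. Its stem is a node of $T$ which extends $\sigma$ and belongs to $C_n$, and this is impossible. Hence $\sigma \in C_n$ for every $n$, and $Y=\{n : \sigma \in C_{n,1}\}$ is as required.
\end{proof}

The second lemma shows that dense sets can be met inside a rich set.

\begin{lemma}\label{lem:meet}
Let $A$ be rich, let $T$ be a condition with stem $\sigma$, and let $D \in M$ be dense in $\Lav$. There is $S \in D$ with $S \subseteq T$ such that $\stem{S}=\concat{\sigma}{\nu}$ and $\ran(\nu) \subseteq A$.
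\end{lemma}

\begin{proof}
In $M$, let
\[ F=\{\ran(\nu) : \concat{\sigma}{\nu} \text{ is the stem of some } S \in D \text{ with } S \subseteq T\}. \]
It is enough to show that $F$ is large. Given $U \in \U$, the tree
\[ T_U=\{\rho \in T : \rho(i) \in U \text{ whenever } |\sigma| \leq i<|\rho|\} \]
is a condition with stem $\sigma$. Take $S \in D$ with $S \subseteq T_U$, and write its stem as $\concat{\sigma}{\nu}$. Then $\ran(\nu)$ is a subset of $U$ which belongs to $F$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $A$ be rich over $(M,\U)$. Let $\seq{X_k}{k \in \omega}$ be sets which are not in $M$, and let $\seq{R_k}{k \in \omega}$ be arbitrary sets. There is an $M$-generic filter $H \subseteq \Lav$ such that $M[H]$ contains none of the $X_k$, and contains an infinite $B \subseteq A$ which is cohesive for $\seq{R_k}{k \in \omega}$.
\end{proposition}

\begin{proof}
Since $M$ is countable, we can list the dense subsets of $\Lav$ in $M$ as $\seq{D_s}{s \in \omega}$. We also list as $\seq{(\tau_s,k_s)}{s \in \omega}$ all pairs consisting of a name for a set and a natural number. We build conditions $T_0 \supseteq T_1 \supseteq \cdots$ and rich sets $A_0 \supseteq A_1 \supseteq \cdots$. We start with $A_0=A$ and with the tree $T_0$ of all finite strictly increasing sequences. Stage $s$ has three steps.
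\begin{enumerate}
\item By Lemma \ref{lem:partition}, one of $A_s \cap R_s$ and $A_s \setminus R_s$ is rich. Let $A_{s+1}$ be such a set.
\item By Lemma \ref{lem:meet}, choose $S \in D_s$ with $S \subseteq T_s$, whose stem $\sigma$ extends $\stem{T_s}$ only by elements of $A_{s+1}$.
\item Let $Y \in M$ be given by Lemma \ref{lem:separator} for $\tau_s$ and $\sigma$. Since $X_{k_s} \notin M$, there is $n$ with $Y(n) \neq X_{k_s}(n)$. Choose a condition $S'$ with stem $\sigma$ which forces $\tau_s(n)=Y(n)$, and let $T_{s+1}=S \cap S'$. This condition has stem $\sigma$.
\end{enumerate}

Let $H$ be the filter generated by the $T_s$. It is $M$-generic by step (2). By step (3), $\tau_s^H \neq X_{k_s}$ for all $s$, so no $X_k$ belongs to $M[H]$.

Let $B=\bigcup_{T \in H} \ran(\stem{T})$. Then $B \in M[H]$, and $B$ is infinite by genericity. Every element added to the stem at stage $s$ or later belongs to $A_{s+1}$. Hence $B \subseteq A$, and $B \setminus A_{s+1}$ is finite for each $s$. By step (1), $B$ is cohesive.
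\end{proof}

\begin{remark}
It would not be enough to assume that $A$ meets every member of $\U$. Any set which has infinite intersection with every member of $\U$ has arbitrarily sparse subsets with the same property. If such a subset is sparse enough, then $\ko$ is hyperarithmetical in each of its infinite subsets, whether or not $\ko \in M$.
\end{remark}

\section{Dense sets are rich for a random ultrafilter}\label{sec:rich}

In this section $N$ is a model of $\mathsf{T}_0$ and $\bar\mu \in N$ is an averaging sequence.

We first work in $N$. Fix a nonprincipal ultrafilter $\mathcal{W}$ on $\omega$, and let $\mu(U)=\lim_{k \to \mathcal{W}} \mu_k(U)$ for $U \subseteq \omega$. This is a finitely additive probability measure on $\mathcal{P}(\omega)$ which vanishes on finite sets. It induces a Radon measure on the Stone space $\beta\omega$. Let $\B$ be the algebra of Borel subsets of $\beta\omega$ modulo null sets. Thus $\B$ is a complete Boolean algebra with a strictly positive, countably additive probability measure $m$. There is a Boolean homomorphism $U \mapsto [U]$ from $\mathcal{P}(\omega)$ to $\B$ with
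\[ m([U])=\mu(U). \]

If $G \subseteq \B$ is generic, then $\{U \in N : [U] \in G\}$ has the finite intersection property and contains the cofinite sets. So we can fix a $\B$-name $\dot{\U}$ which is forced to be a nonprincipal ultrafilter on $\omega$ extending this family. Writing $\|\cdot\|$ for Boolean values, we have
\begin{equation}\label{eq:value}
[U] \leq \| \check{U} \in \dot{\U} \| \quad \text{for every } U \subseteq \omega \text{ in } N.
\end{equation}

We now step outside $N$. From there, $\B$ is a countable Boolean algebra and $m$ is a finitely additive probability measure on it. Let $\Omega$ be the compact metrizable space of all ultrafilters on $\B$. Its clopen sets are the sets $\Omega_b=\{G : b \in G\}$ for $b \in \B$. There is a unique Borel probability measure $\Pr$ on $\Omega$ with $\Pr(\Omega_b)=m(b)$ for all $b$.

The following lemma is standard. Its second part is the usual majority vote argument (cf.\ \cite{sacksmeasure}).

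\begin{lemma}\label{lem:random}
Almost every $G \in \Omega$ is $N$-generic. If $X \subseteq \omega$ is not in $N$, then $X \notin N[G]$ for almost every $G$.
\end{lemma}

\begin{proof}
Let $D \in N$ be dense in $\B \setminus \{0\}$. In $N$ there is a countable antichain contained in $D$ whose measures sum to $1$. As $N$ is an $\omega$-model, the sum really is $1$, so almost every $G$ meets $D$. There are only countably many such $D$.

For the second statement it suffices to show, for each name for a set $\tau$, that the closed set
\[ E=\{G \in \Omega : \forall n \ (n \in X \leftrightarrow \|n \in \tau\| \in G)\} \]
is null. Suppose it is not. A closed subset of $\Omega$ is a decreasing intersection of clopen sets, so there is $b \in \B$ with $E \subseteq \Omega_b$ and $m(b)<2\Pr(E)$. If $n \in X$, then $m(b \wedge \|n \in \tau\|) \geq \Pr(E)>m(b)/2$. If $n \notin X$, then in the same way $m(b \wedge \|n \notin \tau\|)>m(b)/2$. Therefore
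\[ X=\{n : m(b \wedge \|n \in \tau\|)>m(b)/2\}, \]
and this set belongs to $N$.
\end{proof}

We come to the main step of the proof.

\begin{proposition}\label{prop:rich}
Let $A \subseteq \omega$, not necessarily in $N$, have lower $\bar\mu$-density $\delta$. There is a Borel set $E \subseteq \Omega$ with $\Pr(E) \geq \delta$ such that $A$ is rich over $(N[G],\dot{\U}^G)$ for every $N$-generic $G \in E$.
\end{proposition}

\begin{proof}
We may assume that $\delta>0$. Call a name $\dot F \in N$ \emph{good} if it is forced to be a family of finite sets which is large with respect to $\dot{\U}$. For such a name and a finite $t \subseteq \omega$, let
\[ b(\dot F,t)=\| \check t \text{ has a subset in } \dot F \|. \]
The map $t \mapsto b(\dot F,t)$ belongs to $N$ and is monotone. Each $A \cap n$ is finite, hence in $N$, so we can define the open set
\[ E(\dot F)=\{G \in \Omega : \exists n \ \ b(\dot F,A \cap n) \in G\}. \]
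If $G \in E(\dot F)$ is generic, then $A$ has a subset in $\dot F^G$.

\begin{claimn*}
$\Pr(E(\dot F)) \geq \delta$ for every good name $\dot F$.
\end{claimn*}

\begin{proof}[Proof of claim]
Fix rationals $0<p<q<\delta$, and fix $k_0$ such that $\mu_k(A) \geq q$ for all $k \geq k_0$. For $\rho \in 2^{<\omega}$ write $t_\rho=\{i : \rho(i)=1\}$. Let $K$ be the set of $\rho \in 2^{<\omega}$ such that
\begin{enumerate}
\item $\mu_k(t_\rho) \geq q$ for every $k \geq k_0$ such that the support of $\mu_k$ is contained in $|\rho|$, and
\item $m(b(\dot F,t_\rho)) \leq p$.
\end{enumerate}
Both conditions are inherited by prefixes, so $K$ is a tree. It belongs to $N$, because its definition mentions only $\bar\mu$, $\dot F$, $m$, $p$, $q$ and $k_0$.

We show in $N$ that $K$ has no infinite path. Suppose that $U$ is one. By (1), $\mu_k(U) \geq q$ for all $k \geq k_0$, so $\mu(U) \geq q$. Since $\dot F$ is good, \eqref{eq:value} gives
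\[ [U] \leq \|\check U \in \dot{\U}\| \leq \bigvee_n b(\dot F,U \cap n). \]
The join is increasing and $m$ is countably additive. Hence
\[ \lim_n m(b(\dot F,U \cap n)) \geq m([U]) \geq q>p, \]
which contradicts (2).

By K\"onig's lemma in $N$, the tree $K$ is finite in $N$. As $N$ is an $\omega$-model, $K$ really is finite. Every initial segment of the characteristic function of $A$ satisfies (1), so one of them fails (2). That is, $m(b(\dot F,A \cap n))>p$ for some $n$. Thus $\Pr(E(\dot F))>p$, and $p$ can be taken arbitrarily close to $\delta$.
\end{proof}

Given good names $\dot F_0$ and $\dot F_1$, let $\dot F$ be a name for $\{s_0 \cup s_1 : s_0 \in \dot F_0,\ s_1 \in \dot F_1\}$. Then $\dot F$ is good, and $b(\dot F,t)=b(\dot F_0,t) \wedge b(\dot F_1,t)$ for all $t$. By monotonicity, $E(\dot F)=E(\dot F_0) \cap E(\dot F_1)$. So the sets $E(\dot F)$ form a countable family which is closed under finite intersections. By the claim, their intersection $E$ satisfies $\Pr(E) \geq \delta$.

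Finally, let $G \in E$ be generic and let $F \in N[G]$ be large with respect to $\dot{\U}^G$. Then $F$ has a good name: from any name for $F$, pass to a name which denotes the same object when that object is a large family, and denotes $\{\emptyset\}$ otherwise. Hence $A$ has a subset in $F$.
\end{proof}

\section{Cone avoidance and its limits}

Combining the last two sections gives a statement about arbitrary models.

\begin{theorem}\label{thm:model}
Let $N$ be a model of $\mathsf{T}_0$, let $\bar\mu \in N$ be an averaging sequence, and let $A \subseteq \omega$ have positive lower $\bar\mu$-density. Let $\seq{X_k}{k \in \omega}$ be sets which are not in $N$, and let $\seq{R_k}{k \in \omega}$ be arbitrary sets. There is a generic extension $N[G][H]$ which contains none of the $X_k$, and contains an infinite $B \subseteq A$ which is cohesive for $\seq{R_k}{k \in \omega}$.
\end{theorem}

\begin{proof}
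The set $E$ of Proposition \ref{prop:rich} has positive measure. By Lemma \ref{lem:random} it contains an $N$-generic $G$ such that no $X_k$ belongs to $M=N[G]$. Then $M$ is a model of $\mathsf{T}_1$, and $A$ is rich over $(M,\dot{\U}^G)$. Now apply Proposition \ref{prop:generic}.
\end{proof}

We can now prove the main theorem, in relativized form. The version in the introduction is the case $Z=\emptyset$, with ordinary density.

\begin{theorem}\label{thm:main}
Let $Z \subseteq \omega$, let $\bar\mu \lhyp Z$ be an averaging sequence, and let $A$ have positive lower $\bar\mu$-density. Let $\seq{X_k}{k \in \omega}$ be sets with $X_k \nlhyp Z$, and let $\seq{R_k}{k \in \omega}$ be arbitrary sets. There is an infinite $B \subseteq A$ such that
\begin{enumerate}
\item $X_k \nlhyp B \oplus Z$ for every $k$,
\item $\omega_1^{B \oplus Z}=\omega_1^Z$, and
\item $B$ is cohesive for $\seq{R_k}{k \in \omega}$.
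\end{enumerate}
\end{theorem}

\begin{proof}
Since $\ko^Z \nlhyp Z$, we may assume that $\ko^Z$ is one of the $X_k$. By Lemma \ref{lem:omit} there is a model $N$ of $\mathsf{T}_0$ which contains $Z$ and none of the $X_k$. It is closed under $\lhyp$, so $\bar\mu \in N$.

Let $N[G][H]$ and $B$ be given by Theorem \ref{thm:model}. Then (3) holds. The extension is a model of $\mathsf{T}_2$ containing $B \oplus Z$, so it contains every set which is hyperarithmetical in $B \oplus Z$. It contains no $X_k$, which gives (1). In particular $\ko^Z \nlhyp B \oplus Z$, and (2) follows from Spector's theorem.
\end{proof}

\begin{corollary}\label{cor:partition}
Suppose that $A_0 \cup \dots \cup A_n$ has positive lower density, and let $Y$ be any set. Some $A_i$ has an infinite subset $B$ such that $\omega_1^B=\ock$, and every set which is hyperarithmetical in both $B$ and $Y$ is hyperarithmetical.
\end{corollary}

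\begin{proof}
Apply Theorem \ref{thm:main} to $A=A_0 \cup \dots \cup A_n$ with $Z=\emptyset$. Let the $X_k$ list $\ko$ and the non-hyperarithmetical sets which are hyperarithmetical in $Y$, and let the $R_k$ list $A_0,\dots,A_n$. The resulting set is cohesive for the $A_i$ and contained in their union, so it is almost contained in one of them. Removing finitely many elements does not change its hyperdegree.
\end{proof}

With $n=0$, Corollary \ref{cor:partition} answers \cite[Question 3.6]{HTLL}. With $n=1$ and $A_1=\omega \setminus A_0$, it gives the theorem of Monin and Patey.

We conclude by showing that the hypothesis on $A$ cannot be weakened. The coding is a variant of the one from \cite{DM} recalled in the introduction, and we claim no novelty for it.

\begin{theorem}\label{thm:sharp}
Let $d \colon \omega \to [0,1]$ be non-increasing. Say that $A$ is \emph{$d$-dense} if $|A \cap k| \geq d(k)\,k$ for all $k$. The following are equivalent.
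\begin{enumerate}
\item $\lim_k d(k)=0$.
\item For every set $X$ there is a $d$-dense $A$ such that $X \leq_{\mathrm{T}} B'$ for every infinite $B \subseteq A$.
\item There are a non-hyperarithmetical $X$ and a $d$-dense $A$ such that $X \lhyp B$ for every infinite $B \subseteq A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). If (1) fails, then every $d$-dense set has positive lower density, so (3) fails by Theorem \ref{thm:main}.

Assume (1) and fix $X$. Let $x_j=\sum_{i<j} X(i)2^i$. Choose $0=n_0<n_1<\cdots$ such that, for $j \geq 1$, we have $n_j \geq 2^j$ and $d(n_j) \leq 2^{-j-1}$. Put
\[ A=\bigcup_j \{n : n_j \leq n<n_{j+1} \text{ and } n \equiv x_j \ (\mathrm{mod}\ 2^j)\}. \]

Every number below $n_1$ belongs to $A$. Suppose that $j \geq 1$ and $n_j \leq k<n_{j+1}$. For $i \leq j$ we have $x_j \equiv x_i \ (\mathrm{mod}\ 2^i)$, so $A$ contains every $n<k$ with $n \equiv x_j \ (\mathrm{mod}\ 2^j)$. Hence
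\[ |A \cap k| \geq \lfloor k/2^j \rfloor \geq k/2^{j+1} \geq d(k)\,k, \]
and $A$ is $d$-dense.

Finally, the coefficient of $2^i$ in the binary expansion of any $n \in A$ with $n \geq n_{i+1}$ is $X(i)$. So if $B \subseteq A$ is infinite, then $X$ is the limit of a $B$-computable sequence, and $X \leq_{\mathrm{T}} B'$ by the limit lemma.
\end{proof}

\end{document}
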